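\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Res}{\mathfrak{R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Large data scattering for nonlinear Helmholtz equations]{Large data scattering for defocusing nonlinear Helmholtz equations of second and fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stationary scattering problem, for incident waves of arbitrary size, for
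$$
\gamma\Delta^2u-(1-\gamma)\Delta u-u+|u|^{p-2}u=0\quad\text{in }\R^N,\qquad 0\le\gamma<1,
$$
where $p$ is Sobolev subcritical if $\gamma>0$. For $N\geq 3$, every Herglotz wave is the incident wave of a solution if and only if $p>\frac{2N}{N-1}$. For $N\ge 2$ and $p>\frac{2(N+1)}{N-1}$, and also for the cubic equation in $\R^3$, we prove a nonlinear Stein--Tomas estimate and asymptotic completeness: every solution of finite flux has incoming and outgoing farfield patterns of equal norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with waves of arbitrary size for the mixed dispersion nonlinear Helmholtz equation
\begin{equation}\label{NHE}\tag{NHE}
\gamma_0\Delta^2w-\beta\Delta w+\alpha w=\Gamma|w|^{p-2}w\quad\text{in }\R^N,
\end{equation}
where $\gamma_0\ge0$, $\beta>0$, $\alpha<0$ and $p>2$. Its solutions generate standing waves of nonlinear Schr\"odinger equations with or without fourth order dispersion. For $\gamma_0=0$ and $p=4$ it describes monochromatic light in a Kerr medium. Since $0$ lies in the continuous spectrum of the linear part, the basic questions are those of scattering theory. Given a wave coming in from infinity, is there a solution which differs from it by an outgoing wave? Do all solutions with the natural decay arise in this way?

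Let us recall what is known. Ev\'equoz and Weth \cite{EW} found real solutions for $\gamma_0=0$ and periodic $\Gamma>0$ by a dual variational method. Bonheure, Casteras and Mandel \cite{BCM} carried this over to fourth order equations and determined the farfield of their solutions. Both results require $p$ to exceed the Stein--Tomas exponent
$$
q:=\frac{2(N+1)}{N-1}.
$$
Radial solutions of the second order equation were described in \cite{MMP}. None of these methods allows one to prescribe the incident wave. This was done by Guti\'errez \cite{Gu} for the cubic equation in dimensions $3$ and $4$ and \emph{small} Herglotz waves. Her contraction argument was developed by Mandel \cite{Ma}, who reached $p>\frac{2(N^2+2N-1)}{N^2-1}$, and by Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ}; see also \cite{SS}. All these works assume smallness. The closest earlier result for large waves is due to Chen, Ev\'equoz and Weth \cite{CEW}. For power nonlinearities, they solve the second order problem when $\Gamma\le0$ has compact support of small diameter (at most a quarter of a wavelength if $N=3$).

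\medskip

Here we treat a defocusing medium that fills the whole space, so $\Gamma$ is a negative constant. After rescaling, \eqref{NHE} becomes
\begin{equation}\label{eq}
Lu+F(u)=0\quad\text{in }\R^N,\qquad L:=\gamma\Delta^2-(1-\gamma)\Delta-1,\quad F(u):=|u|^{p-2}u.
\end{equation}
For $\gamma=0$ and $p=4$ this is the Ginzburg--Landau equation. We use the following assumptions:
\begin{itemize}
\item[(A1)] $N\ge2$, $0\le\gamma<1$, $p>2$, and $(N-4)p<2N$ if $\gamma>0$;
\item[(A2)] $p>q$, or $N=3$ and $p=q=4$.
\end{itemize}
Let $2m\in\{2,4\}$ be the order of $L$. A solution is a complex-valued distributional solution in $H^m_{loc}\cap L^p_{loc}$; it is automatically classical and bounded (Lemma~\ref{lem:reg}). Its \emph{flux} is
$$
\Phi(u):=\liminf_{R\to\infty}\frac1R\int_{B_R}|u|^2\,dx.
$$
We put $r=|x|$, $\hat x=x/r$ and write $v\simeq w$ if $R^{-1}\int_{B_R\setminus B_1}|v-w|^2\to0$ as $R\to\infty$. A function $v$ is \emph{outgoing} if it satisfies Sommerfeld's condition $\nabla v\simeq i\hat xv$. The Herglotz wave with density $g\in L^2(S^{N-1})$ is
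$$
\E g(x):=\int_{S^{N-1}}e^{ix\cdot\omega}g(\omega)\,d\omega .
$$
We say that a solution $u$ \emph{has incident wave} $\E g$ if $\Phi(u)<\infty$ and $u-\E g$ is outgoing. Our main results are the following two theorems.

\begin{thm}[Existence]\label{thm:ex}
Assume (A1).
\begin{itemize}
\item[(i)] Let $N\ge3$ and $p>\frac{2N}{N-1}$, or $N=2$ and $p>6$. Then for every $g\in L^2(S^{N-1})$, equation \eqref{eq} has a solution with incident wave $\E g$.
\item[(ii)] Let $N\ge3$, $p\le\frac{2N}{N-1}$ and $0\ne g\in C^\infty(S^{N-1})$. Then there is no such solution.
\end{itemize}
\end{thm}

\begin{thm}[Nonlinear Stein--Tomas estimate and completeness]\label{thm:ST}
Assume (A1),(A2). There is a nondecreasing function $\mathcal C:[0,\infty)\to[0,\infty)$ such that every solution of \eqref{eq} with finite flux satisfies
$$
\|u\|_{L^q(\R^N)}\le \mathcal C(\Phi(u)).
$$
Moreover, $u$ has a unique incident wave $\E g$, and there is $g_+\in L^2(S^{N-1})$ such that
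\begin{equation}\label{farfield}
u\simeq\Big(\frac{2\pi}{r}\Big)^{\frac{N-1}2}\Big(e^{i\vartheta}g_+(\hat x)+e^{-i\vartheta}g(-\hat x)\Big),\qquad \vartheta:=r-\tfrac{N-1}{4}\pi,
\end{equation}
$\|g_+\|_{L^2}=\|g\|_{L^2}$ and $\Phi(u)=2(2\pi)^{N-1}\|g\|_{L^2}^2$.
\end{thm}

In particular, the smallness assumption in Guti\'errez' existence theorem can be dropped for the Ginzburg--Landau equation in $\R^3$ and $\R^4$. The proofs also give a statement valid for all exponents.

\begin{thm}\label{thm:liou}
Assume (A1). Every solution of \eqref{eq} with finite flux tends to $0$ at infinity. Every nontrivial solution has positive flux, and so is not $o(|x|^{\frac{1-N}2})$.
\end{thm}

For the fourth order equation with $\Gamma>0$, this bound on the decay rate is stated as an expectation in \cite{BCM}. Theorem~\ref{thm:liou} proves its defocusing counterpart, with no symmetry assumption.

The sign of the nonlinearity is essential in Theorem~\ref{thm:ST}. If $Q$ is the ground state of $-\Delta Q+Q=Q^3$ in $\R^2$, the beam $e^{i\sqrt2x_3}Q(x_1,x_2)$ solves $-\Delta u-u=|u|^2u$ and has finite flux, but does not decay. We do not claim that the solution with a given incident wave is unique. We also leave open the existence problem for $N=2$, $p\le 6$, and the existence of $g_+$ when (A2) fails.

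\medskip

Let us describe the method. A Morawetz identity, used as by Perthame and Vega \cite{PV} for linear equations, bounds $u$ in a Morrey space. Scattering needs more than this, because the Morrey bound does not exclude beams. Weights that degenerate in one direction show that no beam exists. It follows that $|u|$ exceeds a given level only on a bounded number of unit balls. The pigeonholing over scales in this step is in the spirit of Nakanishi \cite{Na1}. The rest of space is covered by boundedly many balls and annuli, and on each of them a continuity argument yields the $L^q$-bound.

For $p=q$, small amplitude does not make the nonlinearity negligible, as $u$ may concentrate on long tubes. There $u$ is governed by two coupled mass-critical Schr\"odinger equations, one for each direction of propagation. We control them by the extension of Dodson's theorem \cite{Do} due to Yang and Zhao \cite{YZ}. A similar Schr\"odinger limit occurs for the Klein--Gordon equation in \cite{KSV}, and pairs of antipodal profiles occur for the linear Stein--Tomas inequality in \cite{FLS}.

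Solutions are constructed by adding absorption. The radiation condition comes from a multiplier argument of the type used in \cite{IS}. Parts (i) and (ii) of Theorem~\ref{thm:ex} are stationary analogues of results of Nakanishi \cite{Na2} and Barab \cite{Ba} for the Schr\"odinger equation, and (ii) follows the idea of the latter.

\medskip

Section~2 collects the linear theory and the multiplier identity. Section~3 contains the a priori estimates that hold for all $p$, and Section~4 the $L^q$-estimate. In Section~5 we prove Theorem~\ref{thm:ex}(i). The remaining assertions are proved in Section~6.

\section{Preliminaries}

Assumption (A1) is in force throughout. We write $\|\cdot\|_s$ for the $L^s$-norm, $x=(x',x_N)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $e(u):=\sum_{k\le m}|\nabla^ku|^2$. We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Constants may depend on $N,\gamma,p$.

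\subsection{Linear theory}
The Stein--Tomas theorem \cite{To} and the trace theorem \cite{AH} give
\begin{equation}\label{herg}
\|\E g\|_q^2+\sup_{R>0}\frac1R\int_{B_R}|\E g|^2\le C\|g\|_2^2 .
\end{equation}
Conversely, every solution of $\Delta v+v=0$ with $\sup_{R\geq1} R^{-1}\int_{B_R}|v|^2<\infty$ is a Herglotz wave \cite{AH}. By stationary phase and density,
\begin{equation}\label{hergas}
\E g\simeq(2\pi/r)^{\frac{N-1}2}\big(e^{i\vartheta}g(\hat x)+e^{-i\vartheta}g(-\hat x)\big),
\end{equation}
with pointwise error $O(r^{-(N+1)/2})$ if $g$ is smooth. These facts also apply to the derivatives $\partial_j\E g=\E(i\omega_jg)$. In particular, $\E g$ is outgoing only if $g=0$.

The symbol of $L$ is $P(\xi)=(|\xi|^2-1)(1+\gamma|\xi|^2)$, and $\Res:=(P(D)-i0)^{-1}$ is the outgoing resolvent. We have $v=\Res Lv$ for compactly supported $v\in C^{2m}$. For $\nu\in\{\pm e_1,\dots,\pm e_N\}$ choose $\psi_\nu\in C_c^\infty$, supported in a thin neighbourhood of $\{\omega\in S^{N-1}:\omega\cdot\nu\ge\frac1{2N}\}$, such that $\sum_\nu\psi_\nu=1$ near the sphere. For $\nu=e_N$ we have
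$$
\frac{\psi_\nu(\xi)}{P(\xi)-i0}=\frac{b_\nu(\xi)\varphi(\xi')}{\xi_N-\sqrt{1-|\xi'|^2}-i0}
$$
with $b_\nu\in C_c^\infty(\R^N)$ and $\varphi\in C_c^\infty(\{|\xi'|<1\})$. Hence
\begin{equation}\label{dec}
\Res=\Res_0+\mathcal K,\qquad \Res_0=\sum_\nu b_\nu(D)\mathcal D_\nu=\sum_\nu\mathcal D_\nu b_\nu(D),
\end{equation}
where $\mathcal K$ has a smooth symbol of order $-2m$,
$$
\mathcal D_{e_N}h(\cdot,t)=i\int_{-\infty}^te^{i(t-s)\sqrt{1-|D'|^2}}\varphi(D')h(\cdot,s)\,ds,
$$
and the other $\mathcal D_\nu$ are rotated copies. If the integral is taken over all $s\in\R$, one obtains $\E(k_\nu\E^*h)$ with a smooth function $k_\nu$ supported in an open hemisphere. Let
$$
\|h\|_Y:=\|h\|_2+\max_\nu\int_\R\|h\|_{L^2(\{x\cdot\nu=t\})}\,dt .
$$
If $h$ is supported in a ball of radius $\rho\ge1$, then $\|h\|_Y\le C\rho^{1/2}\|h\|_2$. Parts (i) and (iii) of the next lemma are essentially known, see \cite{KRS,Gu,EW,BCM}.

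\begin{lem}\label{lem:res}
\begin{itemize}
\item[(i)] $\Res$ and $\Res_0$ are bounded from $L^{q'}$ to $L^q$ and from $Y$ to $L^q$.
\item[(ii)] Let $k\in\mathbb N$ and $\|h\|_{q'}\le1$ or $\|h\|_Y\le1$. There are intervals $I_l$ and functions $h_l$ with $|h_l|\le|h|$ and $\|k_\nu\E^*h_l\|_2\le C$ such that
$$
\Big\|\mathcal D_\nu h-\sum_{l=1}^k1_{I_l}(x\cdot\nu)\,\E(k_\nu\E^*h_l)\Big\|_q\le Ck^{\frac1q-\frac1{q'}}.
$$
\item[(iii)] Let $h\in L^{q'}$ and $\kappa:=\frac{\pi}{(2\pi)^{N}(1+\gamma)}$. Then $\Res h$ is outgoing and
$$
\Res h\simeq i\kappa\,(2\pi/r)^{\frac{N-1}2}e^{i\vartheta}\,\E^*h(\hat x),\qquad \Imag\int\bar h\,\Res h=\frac\kappa2\|\E^*h\|_2^2 .
$$
\end{itemize}
\end{lem}

\begin{proof}
The operator $\mathcal K$ maps $L^2$ to $H^2$ and $L^{q'}$ to $W^{2,q'}$, and both spaces embed in $H^1\subset L^q$. By \eqref{herg} and Plancherel's theorem, $k_\nu\E^*$ maps $L^{q'}$ and $L^1_tL^2$ to $L^2(S^{N-1})$, where $t=x\cdot\nu$. Since $q'<q$, the Christ--Kiselev lemma \cite{CK} shows that $\mathcal D_\nu$ maps these two spaces to $L^q$. This proves (i).

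For (ii), split $\R$ into $k$ intervals $I_l$ on which $h$ has equal norm in $L^{q'}$, respectively $L^1_tL^2$, and let $h_l=1_{\{t<\inf I_l\}}h$. The difference to be estimated is $\sum_l1_{I_l}\mathcal D_\nu(1_{I_l}h)$. Its terms have disjoint supports and $L^q$-norms at most $Ck^{-1/q'}$.

For Schwartz functions $h$, (iii) is classical, because $\Res h$ is the outgoing Helmholtz resolvent applied to $(1-\gamma\Delta)^{-1}h$. By the dual Stein--Tomas estimate, $\mathcal D_\nu$ maps $L^{q'}$ to $L^\infty_tL^2$. So $R^{-1}\int_{B_R}(|\Res h|^2+|\nabla\Res h|^2)\le C\|h\|_{q'}^2$ for $R\ge1$, and (iii) follows by density.
\end{proof}

\subsection{Regularity and a multiplier identity}

\begin{lem}\label{lem:reg}
Let $0\le\eps\le1$ and $\|f\|_{C^1(\R^N)}\le1$. If $u\in H^m_{loc}\cap L^p_{loc}$ solves $Lu-i\eps u+F(u)=f$, then $\|u\|_{C^{2m,1/2}(\R^N)}\le C$.
\end{lem}

\begin{proof}
Test with $\eta^{2k}\bar u$, where $\eta=\zeta(|x-y|)$, and take real parts. After absorbing the terms with derivatives of $u$ by interpolation, we get $\int\eta^{2k}|u|^p\le C+C\int\eta^{2k-4}|u|^2$. For large $k$, Young's inequality gives $\|u\|_{L^p(B_1(y))}\le C$. If $\gamma=0$, Kato's inequality gives $-\Delta|u|\le|u|+1$, hence $\|u\|_\infty\le C$. If $\gamma>0$, the same bound follows by iterating interior $W^{4,s}$-estimates as in \cite[Section 5.1]{BCM}, since $(N-4)p<2N$. Now $W^{2m,s}$- and Schauder estimates finish the proof.
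\end{proof}

Whenever $Lu+F(u)=f$ and $|u|\le M$, interior estimates also give
\begin{equation}\label{loc}
\|u\|_{H^{2m}(B_1(y))}\le C(M)\big(\|u\|_{L^2(B_2(y))}+\|f\|_{L^2(B_2(y))}\big).
\end{equation}
Put $c_p:=1-2/p$ and define the symmetric matrices
\begin{align*}
S_{ij}[u]&:=2(1-\gamma)\Real(\partial_iu\,\partial_j\bar u)+4\gamma\Real(\nabla\partial_iu\cdot\nabla\partial_j\bar u),\qquad \Sigma[u]:=S[u]+c_p|u|^pI,\\
G_{ij}[u]&:=-2\gamma\Real(\partial_iu\,\partial_j\bar u)+\Big(\gamma\Real(u\Delta\bar u)-\frac{1-\gamma}2|u|^2\Big)\delta_{ij}.
\end{align*}
Then $S\ge0$ and $|S|+|G|\le Ce(u)$. For a real vector field $X$ let $\M_Xu:=2X\cdot\nabla u+(\Div X)u$.

\begin{lem}\label{lem:id}
Let $u\in C^{2m}$ and $X\in C_c^\infty$. Then
$$
\Real\int Lu\,\overline{\M_Xu}=\int DX:S[u]+\int \Delta DX:G[u],\qquad \Real\int F(u)\overline{\M_Xu}=c_p\int(\Div X)|u|^p.
$$
The same holds if $u\in H^{2m}\cap L^\infty$ and $X$ is bounded together with all its derivatives.
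\end{lem}

\begin{proof}
By approximation we may assume $u\in C_c^\infty$. The second identity is an integration by parts. Let $\langle u,v\rangle=\Real\int u\bar v$. The operator $\M_X$ is skew-symmetric, and
$$
Q(u,v):=\tfrac12\langle u,[-\Delta,\M_X]v\rangle=\int(\partial_iX_j+\partial_jX_i)\Real(\partial_iu\,\partial_j\bar v)-\tfrac12\int(\Delta\Div X)\Real(u\bar v).
$$
Therefore $\langle Lu,\M_Xu\rangle=(1-\gamma)Q(u,u)+2\gamma Q(u,-\Delta u)$. It remains to insert
$$
\Real(\partial_i\Delta u\,\partial_j\bar u+\partial_iu\,\partial_j\Delta\bar u)=\Delta\Real(\partial_iu\,\partial_j\bar u)-2\Real(\nabla\partial_iu\cdot\nabla\partial_j\bar u).\qedhere
$$
\end{proof}

\section{A priori estimates}

We treat exact and approximate solutions together. For $M\ge1$ let $\A(M)$ be the set of pairs $(u,f)$ with $Lu+F(u)=f$ and
$$
\|u\|_{C^{2m}(\R^N)}\le M,\qquad \liminf_{R\to\infty}\frac1R\int_{B_R}e(u)\le M,\qquad \int\mu\le M,\quad\text{where }\mu:=|f|(|u|+|\nabla u|).
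$$
This class is invariant under translations and rotations. By Lemma~\ref{lem:reg} and \eqref{loc}, a solution of \eqref{eq} with finite flux satisfies $(u,0)\in\A(C(1+\Phi(u)))$. In Sections 3 and 4, constants may depend on $M$. Note that $|\Sigma|\le Ce(u)$.

For $w\ge1$ and $0<\theta\le1$ consider the convex weight
$$
a(x):=\big(w^2+|x'|^2+\theta^2x_N^2\big)^{1/2}.
$$
It satisfies $|\nabla^ka|\le C_ka^{1-k}$ and $D^2a\ge w^2a^{-3}\,\mathrm{diag}(1,\dots,1,\theta^2)$. Lemma~\ref{lem:id} with $X=\zeta(a/\rho)\nabla a$ gives, for $\rho\ge w$ and with $C$ independent of $w,\theta,\rho$,
\begin{equation}\label{mor}
\int_{\{a\le\rho\}}D^2a:\Sigma\le C\int_{\{a\le2\rho\}}\Big(\frac1\rho\,\Sigma\nabla a\cdot\nabla a+a^{-3}e(u)+\mu\Big).
\end{equation}
We denote by $\Pi_y(x)$ the orthogonal projection onto $(x-y)^\perp$.

\begin{prop}\label{prop:morrey}
For $(u,f)\in\A(M)$, $y\in\R^N$ and $R\ge1$,
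\begin{equation}\label{morrey}
\frac1R\int_{B_R(y)}e(u)\le C,\qquad \int\frac{\Pi_y:\Sigma[u]}{\langle x-y\rangle}\,dx\le C .
\end{equation}
\end{prop}

\begin{proof}
Let $y=0$, $b_\rho=\rho^{-1}\int_{B_{2\rho}}e(u)$ and $K_\rho=\sup_{1\le R\le2\rho}R^{-1}\int_{B_R}e(u)$. For $\theta=1$ and $2\le w\le\rho/2$, \eqref{mor} yields
$$
\frac1w\int_{B_w}\tr\Sigma\le C(1+b_\rho+w^{-2}K_\rho).
$$
The trace of $\Sigma$ controls $|u|^p$ and all terms of $e(u)$ except $|u|^2$. Testing the equation with $\zeta(2r/w)\bar u$ gives
$$
\int_{B_{w/2}}|u|^2\le C\int_{B_w}\tr\Sigma+\frac Cw\int_{B_w}e(u)+M .
$$
Hence $R^{-1}\int_{B_R}e(u)\le C(1+b_\rho)+\frac12K_\rho$ for $R_0\le R\le\rho/4$, with a constant $R_0$. For $R\le R_0$ the left side is at most $C$, and for $\rho/4\le R\le2\rho$ it is at most $4b_\rho$. Thus $K_\rho\le C(1+b_\rho)$. Letting $\rho\to\infty$ along a sequence with $b_\rho\le3M$ proves the first estimate. The second is \eqref{mor} with $w=\theta=1$ and $\rho\to\infty$, since then $D^2a\ge a^{-1}\Pi_0$.
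\end{proof}

The next lemma excludes beams. We write $\Sigma':=\sum_{i<N}\Sigma_{ii}\geq c|\nabla'u|^2$.

\begin{lem}\label{lem:beam}
Let $(u_n,f_n)\in\A(M)$ and $r_n\to\infty$. If $\int_{B_{r_n}}(r_n^{-1}\Sigma'[u_n]+\mu_n)\to0$, then $u_n\to0$ locally uniformly.
\end{lem}

\begin{proof}
Let $U\in W^{2m,\infty}$ be the $C^m_{loc}$-limit of a subsequence. We must show $U=0$. The $f_n$ converge weak-$*$ in $L^\infty$ to $LU+F(U)$. This function vanishes a.e.\ on $\{U\ne0\}$ because $\mu_n\to0$ in $L^1_{loc}$. It vanishes a.e.\ on $\{U=0\}$ because the derivatives of $U$ do. So $U$ solves \eqref{eq}, and it inherits the first bound in \eqref{morrey}.

Let $\mathcal Z(s,\ell)=\{|x'|<s,\ |x_N|<\ell\}$ and $\mathcal Z_k=\mathcal Z(2^kw,2^kw/\theta)\supset\{a\le2^kw\}$. For $v=u_n$ or $v=U$, \eqref{morrey} gives
\begin{equation}\label{dyad}
\int a^{-3}e(v)\le8\sum_{k\ge1}(2^kw)^{-3}\int_{\mathcal Z_k}e(v),\qquad (2^kw)^{-3}\int_{\mathcal Z_k}e(v)\le\frac{C4^{-k}}{\theta w^2}.
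\end{equation}
Apply \eqref{mor} to $u_n$ with $\rho=\theta r_n/2$, so that $\{a\le2\rho\}\subset B_{r_n}$. We have $\Sigma\nabla a\cdot\nabla a\le2\Sigma'+2\theta^2\Sigma_{NN}$. So the first term on the right is at most $C\theta+o(1)$. The second converges, by the uniform tail bound in \eqref{dyad}. Now multiply the limiting inequality by $w$ and choose $\theta=\eta/w$ with $0<\eta\le1$:
\begin{equation}\label{rig}
\int\Big(\frac wa\Big)^3\Sigma'[U]\le C\eta+C\sum_{k\ge1}8^{-k}w^{-2}\int_{\mathcal Z_k}e(U).
\end{equation}
The $k$-th term of the sum is at most $C4^{-k}/\eta$, and $w/a\to1$ pointwise as $w\to\infty$. By Fatou's lemma, $\nabla'U\in L^2(\R^N)$.

We claim that each term of the sum tends to $0$ as $w\to\infty$. By \eqref{loc} it suffices to show $\int_{\mathcal Z(s,\ell)}|U|^2=o(w^2)$ for $s=2^{k+2}w$ and $\ell=2^{k+2}w^2/\eta$. The region $|x_N|\le w$ contributes $O(w)$. For $A\ge1$, Poincar\'e's inequality on the ball $\{|x'|<As\}$ gives
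$$
\int_{|x'|<s}|U|^2dx'\le \frac CA\int_{|x'|<As}|U|^2dx'+CA^2s^2\int|\nabla'U|^2dx'.
$$
Integrate over $w<|x_N|<\ell$. For large $w$ the first term contributes at most $C\ell/A$ by \eqref{morrey}. The second contributes $o(w^2)$, since $\nabla'U\in L^2$. As $A$ is arbitrary, the claim follows.

Thus \eqref{rig} gives $\int\Sigma'[U]\le C\eta$ for every $\eta$. Hence $U$ is independent of $x'$, and $\Sigma'[U]\geq c_p|U|^p$ shows that $U=0$.
\end{proof}

\begin{prop}\label{prop:count}
For every $\delta>0$ there is $J=J(M,\delta)$ such that, for all $(u,f)\in\A(M)$, the set $\{|u|\ge\delta\}$ is covered by $J$ balls of radius $1$.
\end{prop}

\begin{proof}
Otherwise these sets contain arbitrarily large finite $1$-separated subsets. A set of diameter $d$ is the union of $C_N$ sets of diameter at most $d/10$. So for each $n$ we find $(u_n,f_n)\in\A(M)$ and $1$-separated sets
$$
\{|u_n|\ge\delta\}\supset E^1\supset\dots\supset E^{2n}
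$$
whose diameters satisfy $1\le d_{i+1}\le d_i/10$. Pick $y\in E^{2n}$ and $x^i\in E^i$ with $R_i:=|x^i-y|\ge d_i/2$. Then $R_{i+1}\le R_i/5$, so the balls $B_{R_i/2}(x^i)$ are disjoint. By \eqref{morrey} there is $i\le n$ with
$$
\int_{B_{R_i/2}(x^i)}\Big(\frac1{R_i}\Pi_y:\Sigma[u_n]+\mu_n\Big)\le\frac Cn,\qquad R_i\ge 5^n/2 .
$$
After a rigid motion, $x^i=0$ and $y=-R_ie_N$. Let $r_n=R_i/\sqrt n$. On $B_{r_n}$ we have $\Sigma'\le\Pi_y:\Sigma+Cn^{-1/2}e(u_n)$. Hence $\int_{B_{r_n}}(r_n^{-1}\Sigma'+\mu_n)\le Cn^{-1/2}$. Lemma~\ref{lem:beam} now contradicts $|u_n(0)|\ge\delta$.
\end{proof}

In dimension three we also need a quantitative gain over \eqref{morrey}. It comes from Serre's inequality \cite[Theorem 2.3]{Se}: a smooth, compactly supported, symmetric matrix field $A\ge0$ on $\R^3$ satisfies $\int(\det A)^{1/2}\le C\|\Div A\|_1^{3/2}$.

\begin{prop}\label{prop:serre}
Let $N=3$ and $s>2$. There is $\kappa_0>0$ such that $\int_{B_R}|u|^s\le CR^{1-\kappa_0}$ for all $(u,f)\in\A(M)$ and $R\ge1$.
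\end{prop}

\begin{proof}
By Lemma~\ref{lem:id}, the distribution $T:=\Sigma+\Delta G$ satisfies $\Div T=\nabla\Real(f\bar u)-2\Real(f\nabla\bar u)$. Let $R\ge8$, $w=R^{1/3}$ and $\phi=w^{-3}e^{-\langle x/w\rangle}$. Then $|\nabla^k\phi|\le C_kw^{-k}\phi$, so $|\Delta G*\phi|\le C_1w^{-2}e(u)*\phi$. Consequently
$$
A:=\zeta(r/R)\Big(T*\phi+C_1w^{-2}(e(u)*\phi)I\Big)\ge c_p\,\zeta(r/R)\,(|u|^p*\phi)\,I .
$$
By \eqref{morrey},
$$
\|\Div A\|_1\le C\int\mu+C(R^{-1}+w^{-3})\int_{B_{2R}}e(u)*\phi\le C .
$$
Hence $\int_{B_R}(|u|^p*\phi)^{3/2}\le C$. Since $u$ is Lipschitz, $(|u|^p*\phi)(x)\ge cw^{-3}|u(y)|^{p+3}$ whenever $|x-y|\le w$. Therefore
$$
(|u|^p*\phi)^{3/2}(x)\ge cw^{-9/2}\int_{B_w(x)}|u|^{(3p+3)/2}.
$$
Integration in $x$ gives $\int_{B_{R/2}}|u|^{(3p+3)/2}\le Cw^{3/2}=CR^{1/2}$. The claim follows by interpolation with $\int_{B_R}|u|^2\le CR$ and $|u|\le M$.
\end{proof}

\section{The nonlinear Stein--Tomas estimate}

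In this section we assume (A2). We call $(u,f)\in\A(M)$ \emph{admissible at scale $R$} if $R\|f\|_2^2\le M$ and, in the case $p=q$, $f=0$.

\begin{thm}\label{thm:Lq}
If $(u,f)\in\A(M)$ is admissible at scale $2\rho$, then $\|u\|_{L^q(B_\rho)}\le C(M)$.
\end{thm}

The proof rests on the following statement. Its point is that $C_*$ does not depend on $K$.

\begin{prop}\label{prop:gap}
There is $C_*=C_*(M)>0$ with the following property. Let $R_n\ge1$, let $r_n=0$ or $4\le r_n\le R_n$, and put $\Omega_n=\{r_n/4\le|x|\le4R_n\}$. Let $(u_n,f_n)\in\A(M)$ be admissible at scale $R_n$, with
$$
\|u_n\|_{L^\infty(\Omega_n)}\to0,\qquad K:=\sup_n\|u_n\|_{L^q(\Omega_n)}<\infty .
$$
Then $\liminf_n\|u_n\|_{L^q(\{r_n\le|x|\le R_n\})}\le C_*$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
We claim that there is $\delta=\delta(M)>0$ such that the following holds for all pairs admissible at scale $R$.
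\begin{itemize}
\item[(a)] If $|u|\le\delta$ on $B_{8R}$, then $\|u\|_{L^q(B_R)}\le2C_*$.
\item[(b)] If $4\le r_0\le R$ and $|u|\le\delta$ on $\{r_0/8\le|x|\le8R\}$, then $\|u\|_{L^q(\{r_0\le|x|\le R\})}\le2C_*$.
\end{itemize}
Suppose that (a) fails for some pair. Let $d(x)=8R-|x|$. The function
$$
s\mapsto\max_{|x|\le 8R}\|u\|_{L^q(B_{sd(x)}(x))}
$$
is continuous, vanishes at $0$ and exceeds $2C_*$ at $1/8$. Choose $s<1/8$ where it equals $2C_*$, and a maximizing ball $B_{R'}(x)$. On $B_{4R'}(x)$ we have $d\ge d(x)/2$, so this ball is covered by $C_N$ balls $B_{sd(y)}(y)$. Hence $\|u\|_{L^q(B_{4R'}(x))}\le 2C_NC_*$. If this happened for a sequence $\delta\to0$, we would have $R'\to\infty$ and a contradiction to Proposition~\ref{prop:gap}.

If (b) fails, choose $R'\le R$ such that the norm on $\{r_0\le|x|\le R'\}$ equals $2C_*$. Each of the shells $\{r_0/4\le|x|\le r_0\}$ and $\{R'\le|x|\le4R'\}$ is covered by $C_N$ balls $B_{|y|/16}(y)$ to which (a) applies. So Proposition~\ref{prop:gap} gives a contradiction for small $\delta$.

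By Proposition~\ref{prop:count} there is a set $E\ni0$ of at most $J+1$ points such that $|u|\le\delta$ wherever $\dist(\cdot,E)\ge1$. The region $\dist(\cdot,E)\le4$ has bounded measure. The rest of $B_\rho$ is covered by the sets
$$
V_{y,k}=\{x:\ \dist(x,E)=|x-y|\in[2^k,2^{k+1}]\},\qquad y\in E,\quad 4\le2^k\le\rho .
$$
Fix $y$, and call $k$ regular if $|u|\le\delta$ on $\{2^{k-3}\le|x-y|\le2^{k+4}\}$. All but $C(J+1)$ values of $k$ are regular. The regular values therefore form a bounded number of blocks of consecutive integers, and each block is controlled by one application of (b). For each remaining $k$, the set $V_{y,k}$ is covered by $C_N$ balls of radius $2^{k-4}$ centred in it, and (a) applies to them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap} for $p>q$}
Define
$$
\chi_n=\zeta\Big(\frac r{R_n}\Big)\Big(1-\zeta\Big(\frac{2r}{r_n}\Big)\Big),\qquad \tilde\chi_n=\zeta\Big(\frac r{2R_n}\Big)\Big(1-\zeta\Big(\frac{4r}{r_n}\Big)\Big),
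$$
omitting the second factors if $r_n=0$. Both functions are supported in $\Omega_n$, and $\tilde\chi_n=1$ on $\supp\chi_n$. The function $[L,\chi_n]u_n$ lives on at most two shells. On a shell of radius $\rho$ its $L^2$-norm is at most $C\rho^{-1/2}$, by \eqref{morrey} and \eqref{loc}. The same holds for $\tilde\chi_n$. Thus
\begin{equation}\label{comm}
\|[L,\chi_n]u_n\|_Y+\|[L,\tilde\chi_n]u_n\|_Y+\|\chi_nf_n\|_Y\le C .
\end{equation}
We have
\begin{equation}\label{rep}
\chi_nu_n=\Res\big([L,\chi_n]u_n+\chi_nf_n\big)-\Res\big(\chi_nF(u_n)\big).
\end{equation}
If $p>q$, then $\|\chi_nF(u_n)\|_{q'}\le\|u_n\|_{L^\infty(\Omega_n)}^{p-q}K^{q-1}\to0$, and Lemma~\ref{lem:res}(i) concludes the proof. \qed

\subsection{The cubic equation in dimension three}
Now let $N=3$ and $p=q=4$. We use two deep results. The first is the refined Stein--Tomas inequality \cite[Section 5.1]{FLS}.

\begin{thm}[Frank--Lieb--Sabin]\label{FLS}
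There are $s\in(0,1)$ and a finite continuous partition of unity $(\varphi_j)$ on $S^2$, with $\varphi_j$ supported in a small cap around a point $\omega_j$, such that
$$
\|\E g\|_4\le C\|g\|_2^{1-s}\sup_{j,Q}\big(|Q|^{-1/2}\|\E(1_Q\varphi_jg)\|_\infty\big)^s .
$$
Here $Q$ runs over the dyadic squares of the plane $\omega_j^\perp$, and $1_Q$ is lifted to the hemisphere around $\omega_j$ by orthogonal projection.
\end{thm}

The second is the two-component case of \cite[Theorem 1.1]{YZ}. We state it in the uniform form in which it is proved there (finiteness of the function $A(m)$ in \cite[Section 3]{YZ}).

\begin{thm}[Yang--Zhao]\label{YZ}
For initial data in $L^2(\R^2)^2$ of norm at most $M$, the system
$$
i\partial_t\phi_1+\Delta\phi_1=(|\phi_1|^2+2|\phi_2|^2)\phi_1,\qquad i\partial_t\phi_2+\Delta\phi_2=(|\phi_2|^2+2|\phi_1|^2)\phi_2
$$
has a unique global solution in $C_tL^2\cap L^4(\R^3)$, and $\|\phi_1\|_4+\|\phi_2\|_4\le C(M)$.
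\end{thm}

A \emph{frame} of width $\lambda\ge1$ is a map $\Theta(y,t)=x_0+O(\lambda y,\lambda^2t)$, where $(y,t)\in\R^2\times\R$ and $O$ is a rotation. It defines an isometry $\Lambda v:=\lambda\,v\circ\Theta$ of $L^4$, and $\lambda^2\Lambda$ is an isometry of $L^{4/3}$. Put $Q_b=(-b,b)^3$.

\begin{lem}\label{lem:inv}
For every $\eta>0$ there are $b,c>0$ with the following property. If $\|h\|_{4/3}\le1$ and $\|\Res_0h\|_4\ge\eta$, then $\lambda^{-1}\int_{\Theta(Q_b)}|h|\ge c$ for some frame $\Theta$.
\end{lem}

\begin{proof}
In this proof constants depend on $\eta$. By \eqref{dec} and Lemma~\ref{lem:res}(ii) with large $k$, there is $h'$ with $|h'|\le|h|$ such that $g=\E^*h'$ satisfies $c\le\|g\|_2\le C$. Since $\|g\|_2^2=\int\bar{h'}\,\E g\le\|\E g\|_4$, Theorem~\ref{FLS} gives $j,Q,x_0$ with
$$
|\E(\phi g)(x_0)|\ge c,\qquad \phi=|Q|^{-1/2}1_Q\varphi_j .
$$
Let $\lambda=\max(1,|Q|^{-1/2})$. Mollifying $\phi$ at a small multiple of the scale $1/\lambda$ changes it little in $L^2$, uniformly in $j$ and $Q$. So we may assume that $\phi$ is supported in a small cap of radius at most $C/\lambda$ and that $|\nabla^k\phi|\le C_k\lambda^{1+k}$. Take a frame of width $\lambda$ centred at $x_0$ whose axis points to this cap. By stationary phase,
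$$
\lambda\,|\E\phi(x_0-\Theta(y,t))|\le C(1+|y|+|t|)^{-1}.
$$
H\"older's inequality outside $\Theta(Q_b)$ now gives
$$
c\le|\E(\phi g)(x_0)|=\Big|\int h'(x)\,\E\phi(x_0-x)\,dx\Big|\le\frac C\lambda\int_{\Theta(Q_b)}|h|+Cb^{-1/4}.
$$
It remains to take $b$ large.
\end{proof}

Consider frames $\Theta_n$ with $\lambda_n\to\infty$ and put $E_n:=e^{i\lambda_n^2t}$. The \emph{profiles} of a bounded sequence $(v_n)\subset L^4$ are the weak $L^4$-limits $V_\pm$ of $E_n^{\mp1}\Lambda_nv_n$. They exist along a subsequence. From now on we pass to subsequences without comment.

\begin{lem}\label{lem:prof}
Let $(h_n)$ be bounded in $L^{4/3}\cap L^2$ or in $Y$, and let $V_\pm$ be the profiles of $\Res h_n$.
\begin{itemize}
\item[(i)] $\Lambda_n\Res h_n-E_nV_+-E_n^{-1}V_-\to0$ in $L^3_{loc}$.
\item[(ii)] If $E_n^{\mp1}\lambda_n^2\Lambda_nh_n\rightharpoonup H_\pm$ in $L^{4/3}$, then
$$
V_\pm(t)=\mathcal G_\pm H_\pm(t):=\frac{i}{2(1+\gamma)}\int_{\pm(t-s)>0}e^{\pm i(t-s)\Delta_y/2}H_\pm(s)\,ds .
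$$
\end{itemize}
\end{lem}

\begin{proof}
(i) By the $L^4$-bound it suffices to prove convergence in $L^2(Q_b)$. For this it is enough to write $\Lambda_n\Res h_n$, up to an arbitrarily small error in $L^2(Q_b)$, as $E_nz_n^++E_n^{-1}z_n^-$ with $(z_n^\pm)$ precompact in $L^2(Q_b)$. Indeed, the limits of $z_n^\pm$ are then close to $V_\pm$.

First, $\|\Lambda_n\mathcal Kh_n\|_2=\lambda_n^{-1}\|\mathcal Kh_n\|_2\to0$. Next apply Lemma~\ref{lem:res}(ii) to $b_\nu(D)h_n$. The indicator functions of convex sets form a precompact subset of $L^4(Q_b)$. So it remains to treat $\Lambda_n\E g_n$ with $\|g_n\|_2\le C$, and we may assume $x_0=0$ and $O=I$.

If $g_n$ is supported in $\{|\omega_1|\ge A/\lambda_n\}$, Plancherel's theorem gives $\int|\E g_n|^2dx_2dx_3\le C\lambda_n/A$ for every $x_1$. Hence $\|\Lambda_n\E g_n\|_{L^2(Q_b)}^2\le Cb/A$, which is small for large $A$. The same holds with $\omega_2$ in place of $\omega_1$. If $g_n$ is supported in $\{|\omega_1|,|\omega_2|\le A/\lambda_n,\ \pm\omega_3>0\}$, then
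$$
E_n^{\mp1}\Lambda_n\E g_n=\lambda_n\int e^{i\lambda_ny\cdot\omega'+i\lambda_n^2t(\omega_3\mp1)}g_n(\omega)\,d\omega
$$
is bounded in $C^1$ by the Cauchy--Schwarz inequality. This proves (i).

(ii) By symmetry consider the sign $+$. We have
$$
E_n^{-1}\Lambda_n\Res h_n=(P_n(D)-i0)^{-1}\big(E_n^{-1}\lambda_n^2\Lambda_nh_n\big),\qquad P_n(\eta,\tau):=\lambda_n^2P(\eta/\lambda_n,1+\tau/\lambda_n^2).
$$
On compact sets $P_n=m_n(\eta,\tau)(\tau-\tau_n(\eta))$, where $m_n\to2(1+\gamma)$ and $\tau_n\to-|\eta|^2/2$ smoothly. Let $\hat\phi\in C_c^\infty$ and $\hat\phi_n=\hat\phi/m_n$. The adjoint operator maps $\phi$ to
$$
-i\int_t^\infty e^{i(t-s)\tau_n(D_y)}\phi_n(s)\,ds .
$$
For each $t$ this converges to $\mathcal G_+^*\phi(t)$ in $L^2_y$, and hence in $L^4_y$ by Bernstein's inequality. By the dispersive estimate its $L^4_y$-norm is at most $C\langle t\rangle^{-1/2}$. So it converges in $L^4(\R^3)$, and (ii) follows by duality.
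\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap} for $N=3$, $p=4$]
Here $f_n=0$, and $C$ denotes constants independent of $K$.

\emph{Step 1: selection of tubes.} Let $h_n=\chi_nF(u_n)$. Then $\|h_n\|_{4/3}\le K^3$ and $\|h_n\|_\infty\to0$, so $\|\mathcal Kh_n\|_4\le C\|h_n\|_2\to0$. We select disjoint sets $S_n^1,S_n^2,\ldots\subset\supp\chi_n$. Let $S$ be the union of those already chosen, and stop if $\|\Res_0(1_{S^c}h_n)\|_4\le1$. Otherwise Lemma~\ref{lem:inv} gives a frame with
$$
\lambda^{-1}\int_{(\Theta(Q_b)\cap\supp\chi_n)\setminus S}|u_n|^3\ge c,
$$
where $b,c$ depend only on $K$. The part where $|u_n|>b/\lambda$ contributes at most $K^4/b$, which is below $c/2$ after enlarging $b$. Take the remaining part as the next set. By H\"older's inequality, the integral of $|u_n|^4$ over it is at least $c'(K)>0$. So the process stops after a number of steps bounded independently of $n$. Moreover $c/2\le8b^3\lambda^3\|u_n\|^3_{L^\infty(\Omega_n)}$, so the widths tend to infinity.

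We obtain $J\ge0$, frames $\Theta_n^j$ with $\lambda_n^j\to\infty$, and sets $S_n^j\subset\Theta_n^j(Q_b)\cap\supp\chi_n$ on which $|u_n|\le b/\lambda_n^j$. By \eqref{comm} and \eqref{rep},
\begin{equation}\label{core}
\|\chi_nu_n\|_4\le C+C\Big(\sum_{j=1}^J\int_{S_n^j}|u_n|^4\Big)^{3/4}+o(1).
\end{equation}
Order the frames by decreasing width. We may assume that
\begin{equation}\label{orth}
|\Theta_n^j(Q_A)\cap\Theta_n^k(Q_A)|=o\big((\lambda_n^j)^4\big)\qquad\text{for all }j<k,\ A\ge b.
\end{equation}
Indeed, suppose this fails. Then along a subsequence $\lambda_n^k\ge c\lambda_n^j$, and the convex set $(\Theta_n^j)^{-1}\Theta_n^k(Q_A)$ has bounded volume and contains a ball of fixed radius inside $Q_A$. So this set is uniformly bounded, and we can merge $S_n^k$ into $S_n^j$ after enlarging $b$.

\emph{Step 2: a single frame.} Put $v_n=\tilde\chi_nu_n$ and $z_n=\Res([L,\tilde\chi_n]u_n)$. Then
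\begin{equation}\label{vz}
v_n=z_n-\Res(|u_n|^2v_n),\qquad\|z_n\|_4\le C .
\end{equation}
Fix one sequence of frames, and let $V_\pm$ and $Z_\pm$ be the profiles of $v_n$ and $z_n$. We claim
\begin{equation}\label{VZ}
\|V_\pm\|_4\le C\|Z_\pm\|_4 .
\end{equation}

We first find the limit of the cut-off. Consider a factor $\zeta(|\cdot|/\rho_n)\circ\Theta_n$. If $\rho_n/\lambda_n^2\to0$, it tends to $0$ locally uniformly outside at most one plane $t=\mathrm{const}$. If $\rho_n/\lambda_n^2\ge c>0$, it is uniformly Lipschitz and its $y$-gradient tends to $0$. It then converges locally uniformly to a function of $t$ whose superlevel sets are intervals. So $\tilde\chi_n\circ\Theta_n$ converges to a function $\chi(t)$, locally uniformly outside at most two such planes. With these two times removed, $\{\chi>0\}$ is a union of at most four open intervals.

Let $I$ be one of them and $U_\pm:=V_\pm/\chi$ on $\R^2\times I$. By \eqref{vz} and Lemma~\ref{lem:prof}(i),
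\begin{equation}\label{strong}
\Lambda_nu_n-E_nU_+-E_n^{-1}U_-\to0\quad\text{in }L^3_{loc}(\R^2\times I).
\end{equation}
Compact subsets of $\R^2\times I$ are eventually mapped into $\Omega_n$, so $\|U_\pm\|_{L^4(\R^2\times I)}\le K$. By \eqref{morrey} on balls of radius $2s\lambda_n^2$, we have $\int_{|t-t_0|<s}\int_{|y|<A}|\Lambda_nu_n|^2\le Cs$ for large $n$. Hence $\|U_\pm\|_{L^\infty(I;L^2)}\le C$.

The rescaled equation is $\lambda_n^2P(D_y/\lambda_n,D_t/\lambda_n^2)\Lambda_nu_n+F(\Lambda_nu_n)=0$. Multiplying by $E_n^{\mp1}$ and using \eqref{strong}, we get in the sense of distributions on $\R^2\times I$
$$
(1+\gamma)(\pm2i\partial_t+\Delta_y)U_\pm=W_\pm U_\pm,\qquad W_\pm:=|U_\pm|^2+2|U_\mp|^2 .
$$
The right side lies in $L^{4/3}$, so $U_\pm\in C(I;L^2)$ by the Strichartz estimates. After rescaling by constants, $(U_+,\overline{U_-})$ solves the system in Theorem~\ref{YZ}. By local uniqueness, $\|U_\pm\|_{L^4(\R^2\times I)}\le C$. Extending $W_\pm$ by $0$ where $\chi=0$, we conclude that $\|W_\pm\|_{L^2(\R^3)}\le C$.

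By \eqref{strong}, the weak limit of $E_n^{\mp1}\lambda_n^2\Lambda_n(|u_n|^2v_n)$ is $W_\pm V_\pm$ where $\chi>0$. It is $0$ where $\chi=0$. So \eqref{vz} and Lemma~\ref{lem:prof}(ii) give
$$
V_\pm=Z_\pm-\mathcal G_\pm(W_\pm V_\pm).
$$
This is a Volterra equation in $t$, and $\mathcal G_\pm:L^{4/3}\to L^4$ is bounded. Split $\R$ into at most $C$ intervals on which $\|W_\pm\|_2\le(2\|\mathcal G_\pm\|)^{-1}$. Estimating $V_\pm$ on these intervals one after another proves \eqref{VZ}.

\emph{Step 3: summation.} Let $V_\pm^j,Z_\pm^j$ be the profiles in the $j$-th frame. On $S_n^j$ we have $|u_n|=|v_n|\le b/\lambda_n^j$. So Lemma~\ref{lem:prof}(i) and \eqref{VZ} give
$$
\limsup_n\int_{S_n^j}|u_n|^4\le\limsup_n\int_{Q_b}\min(|\Lambda_n^jv_n|,b)^4\le\int(|V_+^j|+|V_-^j|)^4\le C\sum_\pm\|Z_\pm^j\|_4^4 .
$$
The sets $\Theta_n^j(Q_A)\setminus\bigcup_{k>j}\Theta_n^k(Q_A)$ are pairwise disjoint. By \eqref{orth}, their preimages under $\Theta_n^j$ fill $Q_A$ up to measure $o(1)$. Weak lower semicontinuity and $A\to\infty$ yield
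$$
\sum_j\|Z_\pm^j\|_4^4\le\liminf_n\|z_n\|_4^4\le C .
$$
Now \eqref{core} bounds $\limsup_n\|\chi_nu_n\|_4$ along our subsequence by a constant independent of $K$.
\end{proof}

\section{Existence of solutions via limiting absorption}

We prove Theorem~\ref{thm:ex}(i). Fix $g\in L^2(S^{N-1})$; constants may depend on $\|g\|_2$. For $k\in L^2(S^{N-1})$ and small $\eps>0$ put
$$
\phi_\eps^k:=\zeta(\eps r)\,\E k,\qquad f_\eps^k:=(L-i\eps)\phi_\eps^k .
$$
Since $L\E k=0$, \eqref{herg} gives
\begin{equation}\label{src}
\|\phi^k_\eps\|_{H^{2m}}\le C\eps^{-1/2}\|k\|_2,\qquad\|f_\eps^k\|_2\le C\eps^{1/2}\|k\|_2,\qquad\|f_\eps^k\|_{C^1}\le C\eps\|k\|_2 .
\end{equation}

\begin{lem}\label{lem:approx}
For small $\eps$ there is a solution $u_\eps\in H^{2m}$ of $(L-i\eps)u_\eps+F(u_\eps)=f_\eps^g$ with $\|u_\eps\|_{H^{2m}}\le C\eps^{-1/2}$. The pairs $(u_\eps,f_\eps^g+i\eps u_\eps)$ lie in $\A(M)$ for some $M$ independent of $\eps$, and
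\begin{equation}\label{tail}
\lim_{R\to\infty}\ \sup_\eps\int_{R\le r\le2/\eps}|u_\eps|^{p-1}r^{-\frac{N-1}2}\,dx=0 .
\end{equation}
\end{lem}

\begin{proof}
For $u\in H^m\cap L^p$ we have
$$
\Real\Big[\Big(1+\frac{2i}\eps\Big)\int\big((L-i\eps)u+F(u)\big)\bar u\Big]=\gamma\|\Delta u\|_2^2+(1-\gamma)\|\nabla u\|_2^2+\|u\|_2^2+\|u\|_p^p .
$$
By Brouwer's theorem, the Galerkin approximations of the equation therefore have solutions which are bounded in $H^m\cap L^p$. A subsequence converges weakly and almost everywhere to a solution $u_\eps$, to which Lemma~\ref{lem:reg} applies.

Testing with $\bar u_\eps$ and taking imaginary parts gives $\eps\|u_\eps\|_2\le\|f_\eps^g\|_2$. With \eqref{src} and \eqref{loc} we get $\|u_\eps\|_{H^{2m}}\le C\eps^{-1/2}$ and $\|f^g_\eps+i\eps u_\eps\|_2\le C\eps^{1/2}$. So the pairs lie in $\A(M)$ for a suitable $M$. If $p>q$, we may also assume that they are admissible at scale $4/\eps$.

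If $N=2$, Theorem~\ref{thm:Lq} bounds $u_\eps$ in $L^6(B_{2/\eps})$. Then \eqref{tail} follows from $|u_\eps|^{p-1}\le C|u_\eps|^5$ and $r^{-1/2}\in L^6(\{r>1\})$. If $N\ge3$, it suffices to bound $R^{-(N-1)/2}\int_{B_R}|u_\eps|^{p-1}$ by a negative power of $R$. For $p\le3$, H\"older's inequality and \eqref{morrey} give the bound $CR^{N-p(N-1)/2}$, and the exponent is negative because $p>\frac{2N}{N-1}$. For $p>3$ and $N\ge4$, \eqref{morrey} gives $CR^{(3-N)/2}$. For $p>3$ and $N=3$ we use Proposition~\ref{prop:serre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(i)]
Along a sequence $\eps\to0$, the functions $u_\eps$ converge in $C^{2m}_{loc}$ to a solution $u$ of \eqref{eq}. It has finite flux by \eqref{morrey}. We must show that $u-\E g$ is outgoing.

Take $k\in C^\infty(S^{N-1})$ with $\|g-k\|_2\le1$, and put $z_\eps=u_\eps-\phi_\eps^k$ and $z=u-\E k$. Then
\begin{equation}\label{zeq}
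Lz_\eps=i\eps z_\eps-F(u_\eps)+f_\eps^{g-k},\qquad\|z_\eps\|_{H^{2m}}\le C\eps^{-1/2},\qquad\int_{B_R}e(z_\eps)\le CR\quad(R\ge1).
\end{equation}
Let $\psi(r)=1-\zeta(r/R)$. We write $\mathrm{Err}$ for any quantity with
$$
\limsup_{R\to\infty}\limsup_{\eps\to0}|\mathrm{Err}|\le C\|g-k\|_2,
$$
where $C$ is independent of $k$. By \eqref{src}, the integral $\int|f_\eps^{g-k}|(|z_\eps|+|\nabla z_\eps|)$ is such a quantity. So is $\int_{r\ge R}|F(u_\eps)|(|\phi_\eps^k|+|\nabla\phi_\eps^k|)$, by \eqref{tail} and the smoothness of $k$.

Apply Lemma~\ref{lem:id} to $z_\eps$ with $X=\psi\hat x$. Here $DX\ge\psi'\hat x\otimes\hat x\ge0$ and $|\Delta DX|\le Cr^{-3}1_{\{r\ge R\}}$. Moreover,
$$
-\Real\int F(u_\eps)\overline{\M_Xz_\eps}=-c_p\int(\Div X)|u_\eps|^p+\mathrm{Err}\le\mathrm{Err}.
$$
Therefore
\begin{equation}\label{s1}
\int\psi'\,S[z_\eps]\hat x\cdot\hat x\le2\eps\int\psi\Imag(\bar z_\eps\partial_rz_\eps)+\mathrm{Err}\le\eps\int\psi\big(|z_\eps|^2+|\nabla z_\eps|^2\big)+\mathrm{Err}.
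\end{equation}
Proposition~\ref{prop:count} gives $\|F(u_\eps)\|_2\le C_\delta+\delta^{p-2}\|u_\eps\|_2$ for every $\delta>0$. Thus $\|(\Delta+1)z_\eps\|_2\le\|Lz_\eps\|_2=o(\eps^{-1/2})$, and an integration by parts yields
\begin{equation}\label{s2}
\eps\int\psi|\nabla z_\eps|^2=\eps\int\psi|z_\eps|^2+\mathrm{Err}.
\end{equation}
Next test \eqref{zeq} with $\psi\bar z_\eps$ and take imaginary parts. Since $F(u_\eps)\bar u_\eps$ is real,
\begin{equation}\label{s3}
\eps\int\psi|z_\eps|^2=\int\psi'j[z_\eps]+\mathrm{Err},\qquad j[z]:=(1-\gamma)\Imag(\bar z\,\partial_rz)+2\gamma\Imag(\Delta z\,\partial_r\bar z).
\end{equation}
We combine \eqref{s1}--\eqref{s3}. As $\psi'$ has compact support, we can let $\eps\to0$ and obtain
\begin{equation}\label{s4}
\limsup_{R\to\infty}\int\psi'\big(S[z]\hat x\cdot\hat x-2j[z]\big)\le C\|g-k\|_2 .
\end{equation}

By Propositions~\ref{prop:morrey} and \ref{prop:count}, $\sup_yR^{-1}\int_{B_R(y)}|F(u)|^2\to0$. The operator $(1-\gamma\Delta)^{-1}$ is convolution with a probability measure, so $(\Delta+1)z=(1-\gamma\Delta)^{-1}F(u)\simeq0$. The second estimate in \eqref{morrey} and \eqref{hergas} give $\nabla z\simeq\hat x\,\partial_rz$.

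We now integrate by parts. Each derivative that falls on $\psi'$ or $\hat x$ produces an error $O(1/R)$. So, up to $o(1)$ as $R\to\infty$,
\begin{gather*}
\int\psi'|\hat x_i\nabla\partial_iz|^2=\Real\int\psi'\hat x_i\hat x_l\,\partial_{il}z\,\Delta\bar z=-\Real\int\psi'\hat x_i\hat x_l\,\partial_{il}z\,\bar z=\int\psi'|\partial_rz|^2\qquad(\text{if }\gamma>0),\\
\int\psi'|z|^2=\int\psi'|\nabla z|^2=\int\psi'|\partial_rz|^2,\qquad\int\psi'j[z]=(1+\gamma)\int\psi'\Imag(\bar z\,\partial_rz).
\end{gather*}
Hence the integral in \eqref{s4} equals $(1+\gamma)\int\psi'|\nabla z-i\hat xz|^2+o(1)$. We have $\psi'\ge c/R$ on a shell $\{c_1R\le r\le c_2R\}$ with $c_1<c_2$. Summing over a geometric sequence of such shells, and applying \eqref{herg} to $g-k$, we get
$$
\limsup_{R\to\infty}\frac1R\int_{B_R}\big|(\nabla-i\hat x)(u-\E g)\big|^2\le C\|g-k\|_2 .
$$
The function $u$ does not depend on $k$. Letting $k\to g$ finishes the proof.
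\end{proof}

\section{Qualitative properties of solutions}

\subsection{Decay and farfield expansion}

\begin{proof}[Proof of Theorem~\ref{thm:liou}]
The first assertion follows from Proposition~\ref{prop:count}. If $\Phi(u)=0$, then \eqref{loc} gives radii $r_n\to\infty$ with $r_n^{-1}\int_{B_{r_n}}e(u)\to0$. Lemma~\ref{lem:beam} with $u_n=u$ shows that $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ST}]
The $L^q$-bound is Theorem~\ref{thm:Lq} with $f=0$ and $\rho\to\infty$. Since $u$ is bounded and $p\ge q$, we have $h:=F(u)\in L^{q'}$. The function $v=u+\Res h\in L^q$ satisfies $Lv=0$, hence $\Delta v+v=0$. By \eqref{morrey} and Lemma~\ref{lem:res}(iii), $R^{-1}\int_{B_R}|v|^2$ is bounded. So $v=\E g$ for some $g\in L^2(S^{N-1})$, that is,
$$
u=\E g-\Res h .
$$
Thus $u$ has incident wave $\E g$. This wave is unique, because no nonzero Herglotz wave is outgoing. By \eqref{hergas} and Lemma~\ref{lem:res}(iii), the expansion \eqref{farfield} holds with $g_+=g-i\kappa\E^*h$. Moreover,
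$$
0=\Imag\int u\bar h=\Imag\int_{S^{N-1}}g\,\overline{\E^*h}-\frac\kappa2\|\E^*h\|_2^2=\frac{\|g\|_2^2-\|g_+\|_2^2}{2\kappa}.
$$
The formula for $\Phi(u)$ follows from \eqref{farfield}, as the cross term oscillates in $r$.
\end{proof}

\subsection{Nonexistence in the long range case}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(ii)]
Here $p\le3$ and $s:=(p-2)(N-1)/2\le1$. Suppose that $u$ has incident wave $\E g$. Let $\phi=r^{-(N-1)/2}e^{-ir}k(\hat x)$ be the incoming term in \eqref{hergas}, so that $0\neq k\in C^\infty(S^{N-1})$. Then $L\phi=O(r^{-(N+3)/2})$ and $u-\phi$ is outgoing. Put $\eta(t)=\zeta(t)-\zeta(2t)\ge0$ and
$$
I(R):=\Real\int\eta(r/R)F(u)\bar\phi\,dx .
$$
By \eqref{morrey}, $\int_{B_R}|u|\le CR^{(N+1)/2}$. Testing \eqref{eq} therefore gives, uniformly in $n$,
\begin{equation}\label{sumI}
\Big|\sum_{l=1}^nI(2^l)\Big|\le\int|u|\,\big|L\big((\zeta(2^{-n}r)-\zeta(r))\phi\big)\big|\,dx\le C .
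\end{equation}

Write $u=r^{-(N-1)/2}(e^{-ir}k(\omega)+e^{ir}b(r,\omega))$. By \eqref{morrey} and the radiation condition, the norms in $L^2([R/4,4R]\times S^{N-1},dr\,d\omega)$ satisfy $\|b\|^2=O(R)$ and $\|\partial_rb\|^2=o(R)$. With $B=e^{2ir}b$,
$$
I(R)=\Real\iint\eta(r/R)\,r^{-s}F(k+B)\,\bar k\,dr\,d\omega .
$$
Substitute $r+\pi/2$ for $r$. This turns $B$ into $-B$, up to an error of $L^2$-norm $o(R^{1/2})$, and changes the weight by $O(R^{-s-1})$. Since $p\le 3$, we have $|F(z)-F(z')|\le C(1+|z|+|z'|)|z-z'|$. Averaging the two expressions for $I(R)$ and using that $F$ is odd, we find
$$
I(R)=\frac12\Real\iint\eta(r/R)\,r^{-s}\big(F(B+k)-F(B-k)\big)\bar k\,dr\,d\omega+o(R^{1-s}).
$$
Finally, $\Real\big[(F(z)-F(z'))\overline{(z-z')}\big]\ge c|z-z'|^p$. So $I(R)\ge cR^{1-s}\ge c>0$ for all large $R$, which contradicts \eqref{sumI}.
\end{proof}

\end{document}
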